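\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,total={6.6in,9.8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\AC}{{\mathbb{A}^1}}
\newcommand{\PC}{{\mathbb{P}^1}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\CHur}{\mathrm{CHur}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\tup}[1]{\underline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

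\title{Counting Components of Hurwitz Spaces\\ in a Polylogarithmic Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group. We prove that the lifting invariant classifies the components of Hurwitz spaces of connected marked $G$-covers once the monodromy classes occurring at least $M$ times generate $G$, for an explicit $M=(\log|G|)^{2+o(1)}$. No threshold below $\log_3|G|$ works for all groups. Without any generation hypothesis on the classes, the set of components stabilizes in the direction of a given class after $(\log|G|)^{3+o(1)}$ branch points. We deduce that the number of components is exactly quasi-polynomial in an explicit range, and we give a formula for its top coefficients. Over the projective line, this includes the leading coefficient for all monodromy constraints and all residue classes.

\medskip\noindent\textbf{MSC 2020:} 14H30 $\cdot$ 20F36 $\cdot$ 20D60 $\cdot$ 12F12
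\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and previous work}

Let $G$ be a finite group. The components of Hurwitz spaces of connected marked $G$-covers of the line are the orbits of braid groups on generating tuples of elements of $G$. They govern both the geometric approach to the inverse Galois problem \cite{FV} and the main terms in arithmetic statistics over $\mathbb F_q(T)$ \cite{EVW,LWZB,LLa}.

The basic tool is the Conway--Parker theorem \cite{FV}, in the form given in \cite{EVW2,Wood}: when every monodromy class occurs often enough, components are classified by a lifting invariant. Related results are in \cite{Kul,BK}. The classical proof uses the fact that a sequence of surjections between finite sets is eventually bijective, and it gives no value for ``often enough''.

From this theorem, Seguin \cite[Theorem~1.4]{Seg} derived the degree of growth of the number of components, and the leading coefficient over the affine line. Over the projective line, he found the leading coefficient when the degree is zero, an average order in one other case, and upper and lower bounds in general. Eventual (quasi-)polynomiality also holds for higher homology \cite{BM,DS}.

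More recently, Landesman and Levy proved that the homology stabilizes when the number of branch points in a single class $\gamma$ grows, in a range depending on $|\gamma|$ and $\ord(\gamma)$ \cite[Theorem~1.4.1]{LLa}. They describe the stable homology of each component in \cite{LLb}. Ma \cite{Ma} showed that the stable range for components controls the stable range in all degrees, and applied this to generalized dihedral groups and to transpositions in symmetric groups.

\subsection{Approach of this work}

For general groups, the arguments of \cite{FV,EVW,Seg,LLa} start from the pigeonhole principle: among about $|\gamma|\ord(\gamma)$ entries in a class $\gamma$, one finds $\ord(\gamma)$ equal ones, and these form a block of product one. We know of no earlier threshold, valid for all groups, that is smaller than a power of $|G|$. In a polylogarithmic range such blocks are not available, and we replace them by two arguments.
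\begin{itemize}
\item To factor a prescribed entry out of a component, we study the set of products of its short factors. After discarding a few entries, this set is almost invariant under both multiplication and conjugation. We exploit this using Gleason's convolution trick \cite{Gle} (see also \cite{BGT}) and the idea, familiar from the theorems of Jordan and Zassenhaus, that commutators of small elements are smaller.
\item To cancel an entry, we comb a braid, and we check that the quotient by that entry is well defined and constant along the resulting path.
\end{itemize}
The classification of finite simple groups is not used.

\subsection{Presentation of the results}

Throughout, $\lambda\geq2$ is an integer such that $|G|\leq2^\lambda$, and
\begin{equation}\label{eq:constants}
J=\lceil\log_2(18\lambda^2)\rceil,\qquad m=12500\,J\lambda^2,\qquad M=4m .
\end{equation}
Thus $M=O(\lambda^2\log\lambda)$. We have not optimized the numerical constants.

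\subsubsection{The counting functions.}

Let $D$ be a set of disjoint nonempty unions of conjugacy classes of $G$, whose union $c$ generates $G$, and let $\xi:D\to\Z_{>0}$. Let $D^*$ be the set of classes contained in $c$, let $s_\delta$ be the number of classes contained in $\delta\in D$, and let $\Omega=|D^*|-|D|$ be the splitting number. For $X=\AC$ or $\PC$, put
\[
h_X(n)=|\pi_0\CHur^*_X(G,D,n\xi)|.
\]
This is the number of braid orbits of generating tuples of elements of $c$ with exactly $n\xi(\delta)$ entries in each $\delta\in D$, and with product $1$ if $X=\PC$. The functions in \cite[Theorem~1.4]{Seg} are those of the triples denoted there by $(H,D_H,\xi_H)$.

A \emph{support} is a subset $E\subseteq D^*$ such that $E_\delta=\{\gamma\in E\mid\gamma\subseteq\delta\}$ is nonempty for each $\delta\in D$. It is \emph{generating} if the union $c_E$ of its members generates $G$. With $H_2(G,c_E)$ the reduced Schur multiplier (Subsection~\ref{ss:lifting}), define
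\begin{align*}
h^\circ_\AC(n)&=|[G,G]|\sum_E|H_2(G,c_E)|\prod_{\delta\in D}\binom{n\xi(\delta)-1}{|E_\delta|-1},\\
h^\circ_\PC(n)&=\frac1{|G^\ab|}\sum_E|H_2(G,c_E)|\sum_\chi\prod_{\delta\in D}\,[t^{n\xi(\delta)}]\prod_{\gamma\in E_\delta}\frac{\chi(\gamma)t}{1-\chi(\gamma)t}.
\end{align*}
Here $E$ runs over generating supports, $\chi$ runs over characters of $G^\ab$, and $[t^i]$ extracts a coefficient.

Finally, let $\Delta\subseteq G^\ab$ be generated by the images of the elements $a^{-1}b$ with $a,b$ in a common member of $D$. Each $\delta\in D$ has a single image $\tilde\delta$ in $G^\ab/\Delta$. Let $k_\xi$ be the order of $\omega=\prod_\delta\tilde\delta^{\,\xi(\delta)}$.

\subsubsection{Main theorem.}

\begin{theorem}\label{thm:main}~
\begin{enumerate}
\item In the range where $n\xi(\delta)\geq\lambda Ms_\delta$ for all $\delta\in D$, the function $h_\AC$ is a polynomial, and $h_\PC$ is a quasi-polynomial whose period divides $\exp(G)$.
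\item If every support is generating, then $h_X(n)=h^\circ_X(n)$ whenever $n\xi(\delta)\geq Ms_\delta$ for all $\delta\in D$. Otherwise,
\[
h_X(n)=h^\circ_X(n)+O(n^{\Omega'}),
\]
where $\Omega'\leq\Omega-1$ is the largest value of $|E|-|D|$ over non-generating supports $E$.
\item If $k_\xi\nmid n$, then $h_\PC(n)=0$. For $n$ divisible by $k_\xi$,
\[
h_\PC(n)=\frac{|H_2(G,c)|}{|\Delta|}\left(\prod_{\delta\in D}\frac{\xi(\delta)^{s_\delta-1}}{(s_\delta-1)!}\right)n^\Omega+O(n^{\Omega-1}).
\]
\end{enumerate}
\end{theorem}

Point (ii) refines the affine statement of \cite[Theorem~1.4]{Seg}, and point (iii) implies its three projective statements.

\begin{remark}
Take $G=\mathfrak A_5$, $D=\{G\setminus\{1\}\}$ and $\xi=1$. Then $H_2(G,c_E)$ is trivial if $E$ contains the involutions, and has order $2$ otherwise. Hence $h_\PC(n)=\binom{n+3}3+\binom{n+2}2$ for $n\geq4M$.

The error term in (ii) involves unstable data in general. Let $G=G_1\times\Z/2\Z$, where $G_1$ is generated by a class $c_1$. Let $c$ consist of $c_1$ and of the generator of $\Z/2\Z$, and take $D=\{c\}$ and $\xi=1$. Then $\Omega'=0$, and $h_\AC(n)$ is the sum over all $i<n$ of the affine counts for $(G_1,c_1)$ with $i$ branch points.
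\end{remark}

\subsubsection{The stable range.}

Theorem~\ref{thm:main} rests on the next result, which takes up most of the article. Let $\psi$ be a map from the set of conjugacy classes of $G$ to $\Z_{\geq0}$. Let $F_\psi$ be the set of braid orbits of generating tuples with $\psi(\gamma)$ entries in each class $\gamma$. Call $\gamma$ \emph{abundant} if $\psi(\gamma)\geq M$. Appending an entry $a\in\gamma$ defines a map $F_\psi\to F_{\psi+\mathbf 1_\gamma}$.

\begin{theorem}\label{thm:stable}~
\begin{enumerate}
\item If $\psi(\gamma)\geq\lambda M$, then appending any $a\in\gamma$ is a bijection $F_\psi\to F_{\psi+\mathbf 1_\gamma}$.
\item If the abundant classes generate $G$, the same is true for every abundant class $\gamma$.
\item Suppose that the abundant classes generate $G$, and let $c$ be the union of the classes on which $\psi>0$. Then the lifting invariant is a bijection from $F_\psi$ to the set of elements of $U(G,c)$ of multidiscriminant $\psi$. In particular, each $g\in G$ whose image in $G^\ab$ is that of $\prod_\gamma\gamma^{\psi(\gamma)}$ is the product of exactly $|H_2(G,c)|$ elements of $F_\psi$.
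\end{enumerate}
\end{theorem}

With a threshold depending on $|\gamma|$ and $\ord(\gamma)$, point (i) is the degree zero case of \cite[Theorem~1.4.1]{LLa}. With an unspecified threshold imposed on all classes in $c$, point (iii) is \cite[Theorem~3.1]{Wood}. Our main contribution is the size of the thresholds.

\begin{remark}\label{rk:lower}
Let $G=\mathbb F_3^d\rtimes\{\pm1\}$ and let $\gamma$ be the class of involutions. One needs exactly $d+1$ involutions to generate $G$. Thus $F_{d\mathbf 1_\gamma}$ is empty, while $F_{n\mathbf 1_\gamma}$ is nonempty for $n>d$. So for these groups, any thresholds in Theorems~\ref{thm:main} and~\ref{thm:stable} must exceed $\log_3|G|$. The best uniform threshold in the Conway--Parker theorem therefore lies between a constant times $\lambda$ and a constant times $\lambda^2\log\lambda$. We expect that $O(\lambda)$ is the truth, but we do not prove this.
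\end{remark}

\subsubsection{Higher homology.}

Let $c$ be a generating class which is non-splitting: it meets each subgroup $H$ in at most one class of $H$. By \cite{EVW}, the rational homology of the Hurwitz spaces of not necessarily connected covers is stable under $V=\sum_{g\in c}(g)^o$, for a suitable multiple $o$ of $\ord(c)$. If a component $x$ has group $H$, then $(g)^ox$ does not depend on $g\in c\cap H$, and it has a larger group when $g\notin H$. So $V$ is block triangular on $H_0$, and by Theorem~\ref{thm:stable}(ii) its diagonal blocks are invertible for $n\geq M$.

Ma proves that if such a stabilization map is surjective on $H_0$ for $n=N-1$ and bijective for $n\geq N$, then it is bijective on $H_i$ for $n\geq(N+1)i+N$ \cite[Corollary~1.6]{Ma}. Combined with this result, ours shows that the stability theorem of \cite{EVW} holds for $n\geq(M+2)i+M+1$. This consequence is not used below.

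\subsection{Outline}

\begin{itemize}
\item Section~\ref{s:objects} fixes notation and records some elementary braid moves.
\item Section~\ref{s:fact} proves the factorization theorem (Theorem~\ref{thm:fact}), which gives surjectivity in Theorem~\ref{thm:stable}.
\item Section~\ref{s:canc} proves injectivity (Proposition~\ref{prop:cancel}) and completes the proof of Theorem~\ref{thm:stable}.
\item Section~\ref{s:count} deduces Theorem~\ref{thm:main}.
\end{itemize}

\section{Presentation of the objects}\label{s:objects}

\subsection{General conventions}

All statements below hold for every group of order at most $2^\lambda$, so they apply to subgroups of $G$ with the same constants. A strict chain of subgroups has at most $\lambda$ steps. In particular, every generating family has a generating subfamily with at most $\lambda$ members.

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}h^{-1}gh=(h^g)^{-1}h$. The lower central series of a group $K$ is $K=K_1\supseteq K_2\supseteq\cdots$. For $Y\subseteq G$, let $W_r(Y)$ be the set of products of at most $r$ elements of $Y\cup Y^{-1}$, and define
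\[
C_1(Y)=Y,\qquad C_{i+1}(Y)=\{[\kappa,b]\mid\kappa\in C_i(Y),\ b\in Y\}.
\]
We use two standard facts.
\begin{itemize}
\item[(N1)] If $Y$ generates $K$, then the normal closure of $C_i(Y)$ in $K$ is $K_i$.
\item[(N2)] If $S$ generates $G$, then the conjugates of $Y$ by $W_\lambda(S)$ generate the normal closure of $Y$ in $G$. Indeed, the subgroups generated by the conjugates by $W_r(S)$ increase strictly with $r$ until they are normal.
\end{itemize}

\subsection{The monoid of components}

The generator $\sigma_i$ of the braid group $\B_n$ acts on $G^n$ by replacing $(g_i,g_{i+1})$ with $(g_ig_{i+1}g_i^{-1},g_i)$. The orbits are called \emph{components}. For a union $c$ of conjugacy classes, the components with entries in $c$ form a monoid $\Comp(c)$ under concatenation. Tuples are underlined, and removing the underline gives the component.

A component $x$ has a product $\pi(x)\in G$, a group $\gen x$, and a \emph{multidiscriminant} $\mu(x)$, which counts the entries in each conjugacy class. We call $x$ \emph{generating} if $\gen x=G$. Conjugating all entries by $g$ gives a component $x^g$, and
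\begin{equation}\label{eq:swap}
xy=y\,x^{\pi(y)}=y^{\pi(x)^{-1}}x .
\end{equation}
So components of product one are central. Moreover, any subsequence of a tuple can be moved unchanged to either end, at the cost of conjugating the other entries.

\begin{definition}
A component $y$ is \emph{detachable} from $x$, written $y\prec x$, if $x=yz$ with $z$ generating.
\end{definition}

By \eqref{eq:swap}, it is equivalent to ask that $x=z'y$ with $z'$ generating. More generally, if $x=uyv$ and one of $u,v$ is generating, then $y\prec x$. In particular, if $y\prec x$, then $(a)\prec x$ for each entry $a$ of any tuple representing $y$.

\subsection{Moving a branch point}

If $N$ is a normal subgroup of $G$, an \emph{$N$-class} is an orbit for conjugation by $N$.

\begin{lemma}\label{lem:push}
Let $N$ be normal in $G$, let $\tup d\in G^r$ generate $G$ modulo $N$, let $\tup w\in N^n$, and let $g_1,\dots,g_n\in G$. Some pure braid takes $\tup d\,\tup w$ to a tuple $\tup d'\tup w'$ in which each $d'_i$ is in the $N$-class of $d_i$, and each $w'_i$ is in the $N$-class of $w_i^{g_i}$.
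\end{lemma}

\begin{proof}
Braids on the last $n$ strands preserve the $N$-class carried by each strand. Conjugating by such braids, we may treat the entries of $\tup w$ one at a time, and so assume $\tup w=(b)$. Let $\tup v$ be a final segment of $\tup d$ and put $b'=b^{\pi(v)^{-1}}$. The moves
\[
\tup v\,(b)\ \longmapsto\ (b')\,\tup v\ \longmapsto\ \tup v^{\,b'^{-1}}(b')
\]
form a pure braid, which preserves the $N$-classes of the entries of $\tup d$. The products of the final segments generate the finite group $G/N$, and they are unchanged modulo $N$ by these moves. Iterating gives the result.
\end{proof}

\subsection{Chart of notations}

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
\bf Notation&\bf Reference&\bf Short description\\\hline
$\lambda,J,m,M$&Equation \eqref{eq:constants}&numerical parameters\\
$W_r(Y)$, $C_i(Y)$&Section \ref{s:objects}&short words, iterated commutators\\
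$\pi,\mu,\prec$&Section \ref{s:objects}&product, multidiscriminant, detachability\\
$S(z)$&Subsection \ref{ss:spread}&detachable elements of $\gamma$\\
$f_P$&Subsection \ref{ss:almost}&uniform measure on $P$\\
$P_k(z),P_\infty(z)$&Subsection \ref{ss:products}&products of detachable components\\
$U(G,c),H_2(G,c)$&Subsection \ref{ss:lifting}&groups attached to the lifting invariant\\\hline
\end{tabular}
\end{center}

\section{The stable range. Part 1: factorization}\label{s:fact}

The goal of this section is the following strengthening of the factorization lemma of \cite[Subsection~3.3]{Seg}, which has $|\gamma|\ord(\gamma)$ in place of $m$.

\begin{theorem}\label{thm:fact}
Let $x,y$ be components, with $x$ generating. If $\mu(x)(\gamma)\geq\mu(y)(\gamma)+m$ for every class $\gamma$ occurring in $y$, then $y\prec x$.
\end{theorem}

The proof has four steps.
\begin{itemize}
\item In Subsection~\ref{ss:spread}, we detach enough elements of a class $\gamma$ to generate $\gen\gamma$.
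\item In Subsection~\ref{ss:almost}, we prove a purely group-theoretic result on almost invariant sets.
\item In Subsection~\ref{ss:products}, we use it to detach any element of a generating class.
\item In Subsection~\ref{ss:descent}, we reduce to that case by descending along normal subgroups.
\end{itemize}

\subsection{Detaching generators}\label{ss:spread}

Fix a conjugacy class $\gamma$. For a generating component $z$, let $S(z)=\{a\in\gamma\mid(a)\prec z\}$. If $z=yz'$ with $z'$ generating, then $S(z')\subseteq S(z)$.

\begin{lemma}\label{lem:spread}
Let $x$ be a generating component with at least $4\lambda^2$ entries in $\gamma$. There is $y\in\Comp(\gamma)$ with at most $\lambda$ entries such that $y\prec x$ and $\gen y=\gen\gamma$.
\end{lemma}

\begin{proof}
Start with $z=x$. Whenever $z=yz'$, where $y\in\Comp(\gamma)$ has at most $2\lambda$ entries, $z'$ is generating and $\gen{S(z')}\neq\gen{S(z)}$, replace $z$ by $z'$. This happens at most $\lambda$ times, so the final $z$ has more than $\lambda$ entries in $\gamma$. One of them lies outside a generating subsequence of size at most $\lambda$. Moving this subsequence to the right shows that $S(z)\neq\emptyset$.

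Let $H=\gen{S(z)}$. As long as at most $2\lambda$ elements of $\gamma$ have been detached from $z$, the elements that can be detached next generate $H$. Choosing each one outside the subgroup generated so far, and then starting a second time, we obtain $z=yy'z'$. Here $z'$ is generating, and each of $y,y'\in\Comp(\gamma)$ has at most $\lambda$ entries and group $H$.

Cut a fixed tuple representing $z'$ into two segments, so that $z'=uv$. With $g=\pi(u)$ and $h=\pi(y)^g$, Equation~\eqref{eq:swap} gives
\[
z=u\,y^g\,y'^g\,v=y^g\cdot u^h\,y'^g\,v .
\]
The group of $u^hy'^gv$ contains $H^g$, hence $h$, hence the entries of $u$ and $v$. So $y^g\prec z$, which forces $H^g\subseteq H$. As the cut varies, the elements $g$ generate $G$. Thus $H$ is normal. Being generated by a nonempty subset of $\gamma$, it equals $\gen\gamma$.
\end{proof}

\subsection{Almost invariant sets}\label{ss:almost}

We give $\R[G]$ the $\ell^1$ norm, which is invariant under multiplication by $G$ on either side. For a nonempty $P\subseteq G$, let $f_P=|P|^{-1}\sum_{g\in P}g$. Then $\|(g-1)f_P\|=2|gP\setminus P|/|P|$. For any probability measure $f$, the function $g\mapsto\|(g-1)f\|$ is subadditive and invariant under inversion. Moreover, for $\Sigma\subseteq G$,
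\begin{equation}\label{eq:overlap}
\text{if $f$ is supported in $W_r(\Sigma)$ and $\|(g-1)f\|<2$, then $g\in W_{2r}(\Sigma)$,}
\end{equation}
because the supports of $gf$ and $f$ must meet.

\begin{lemma}\label{lem:gleason}
Let $\Sigma,Y\subseteq G$, let $j\geq2$ and $k\geq1$, and let $P\subseteq W_k(\Sigma)$ be nonempty. Assume that
\[
\|(b^g-1)f_P\|\leq\tfrac14\qquad\text{for all }b\in Y,\ g\in W_{3jk}(\Sigma).
\]
Then $W_{2^j}(C_j(Y))\subseteq W_{2jk}(\Sigma)$.
\end{lemma}

\begin{proof}
Write $f=f_P$ and $W_r=W_r(\Sigma)$. By \eqref{eq:overlap}, $b^g\in W_{2k}$ for $b\in Y$ and $g\in W_{3jk}$. Since $[\kappa,b]=(b^\kappa)^{-1}b$, induction shows that $C_i(Y)\subseteq W_{4k}$ for all $i$. Next, $(b-1)gf=g(b^g-1)f$, so
\begin{equation}\label{eq:onestep}
\|(b-1)\phi f\|\leq\tfrac14\|\phi\|\qquad\text{for $b\in Y$ and $\phi\in\R[G]$ supported in }W_{3jk}.
\end{equation}
We claim that, for $1\leq i\leq j$,
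\[
\|(\kappa-1)\phi f^i\|\leq2^{-i-1}\|\phi\|\qquad\text{for $\kappa\in C_i(Y)$ and $\phi$ supported in }W_{3(j-i)k}.
\]
For $i=1$ this is \eqref{eq:onestep}. Assume it for some $i<j$, and let $\phi$ be supported in $W_{3(j-i-1)k}$. We have
\[
[\kappa,b]-1=\kappa^{-1}b^{-1}\big((\kappa-1)(b-1)-(b-1)(\kappa-1)\big).
\]
Put $\phi'=(b-1)\phi f$ and $\phi''=(\kappa-1)\phi f^i$. Then
\[
\|([\kappa,b]-1)\phi f^{i+1}\|\leq\|(\kappa-1)\phi'f^i\|+\|(b-1)\phi''f\|.
\]
Now $\phi'$ is supported in $W_{3(j-i)k}$, and $\phi''$ is supported in $W_{(3j-2i+1)k}\subseteq W_{3jk}$. By \eqref{eq:onestep} and the induction hypothesis, each of the two terms is at most $\frac14\,2^{-i-1}\|\phi\|$. This proves the claim.

Take $i=j$ and $\phi=1$. By subadditivity, $\|(g-1)f^j\|\leq\frac12$ for all $g\in W_{2^j}(C_j(Y))$. We conclude by \eqref{eq:overlap}.
\end{proof}

We apply this lemma twice. The first application only takes commutators of weight $J=O(\log\lambda)$. It produces elements so small that the second application, in weight $\lambda$, needs no larger radius.

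\begin{proposition}\label{prop:ball}
Let $S$ be a generating subset of $G$ contained in one conjugacy class. Let $k\geq\lambda$, and let $P\subseteq W_k(S)$ be nonempty. Assume that $\|(a^g-1)f_P\|\leq\frac14$ for all $a\in S$ and $g\in W_{6Jk}(S)$. Then $[G,G]\subseteq W_{2Jk}(S)$.
\end{proposition}

\begin{proof}
Let $L=[G,G]$ and fix $a\in S$. Then $G=\gen aL$, and since $G/L$ is cyclic, $G_i=L$ for all $i\geq2$. Define
\[
S_r=\{b^g\mid b\in S,\ g\in W_r(S)\},\qquad T_0=C_J(S_{3k}),\qquad T=C_J(S_{3Jk}).
\]
We have $T_0\subseteq T\subseteq L$. Lemma~\ref{lem:gleason}, with $\Sigma=S$, $Y=S_{3Jk}$ and $j=J$, gives
\begin{equation}\label{eq:tiny}
W_{18\lambda^2}(T)\subseteq W_{2Jk}(S).
\end{equation}
As $3k+2Jk\leq3Jk$, it follows that
\begin{equation}\label{eq:closed}
\kappa^g\in T\qquad\text{for all }\kappa\in T_0,\ g\in W_{18\lambda^2}(T).
\end{equation}
By \eqref{eq:tiny}, it suffices to show that $L\subseteq W_{14\lambda^2}(T)$. We do so along the lower central series of $L$.

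\medskip\noindent\emph{Step 1: $T_0$ surjects onto $A=L/L_2$.}
The map $\theta:v\mapsto[v,a]$ is an endomorphism of $A$. It is surjective because $L=[L,G]$ and $G=\gen aL$, so it is bijective. For $g\in G$, let $u(g)\in A$ be the image of $[g,a]=(a^g)^{-1}a$. Let $Z$ be the image of $L\cap W_{3k}(S)$ in $A$. If $g\in W_{3k+1}(S)$, then $a^g\in W_{2k}(S)$ by \eqref{eq:overlap}, and so $u(g)\in Z$. Hence
\[
\theta(Z)\subseteq u(W_{3k}(S))\subseteq u(W_{3k+1}(S))\subseteq Z,
\]
and these sets are equal because $\theta$ is injective. The image of $\{a^g\mid g\in W_{3k}(S)\}$ in $G/L_2$ is therefore stable under conjugation by $S$. So it is the whole conjugacy class of $a$, which is $aA$ since $u(L)=A$. For each $v\in A$, there is thus some $b\in S_{3k}$ with image $av$. The commutator $[\cdots[[b,a],a],\dots,a]\in T_0$ then has image $\theta^{J-1}(v)$, and these images exhaust $A$.

\medskip\noindent\emph{Step 2: every element of $L_i/L_{i+1}$ has a representative in $W_{2\lambda}(T)$.}
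The case $i=1$ is Step~1. Assume the statement for $i$. For $\kappa\in T_0$, the map $g\mapsto[g,\kappa]$ induces a homomorphism $L_i/L_{i+1}\to L_{i+1}/L_{i+2}$. By Step~1, the images of these homomorphisms generate the abelian group $L_{i+1}/L_{i+2}$, and at most $\lambda$ of them are needed. Each of its elements is thus represented by a product of at most $\lambda$ commutators $[g,\kappa]$ with $g\in W_{2\lambda}(T)$ and $\kappa\in T_0$. By \eqref{eq:closed}, $[g,\kappa]=(\kappa^g)^{-1}\kappa\in W_2(T)$.

\medskip\noindent\emph{Step 3: $L_\lambda\subseteq W_{12\lambda^2}(T)$.}
By (N1) and (N2), $C_J(S_\lambda)$ generates $G_J=L$. By the same facts, $C_\lambda(C_J(S_{2\lambda}))$ generates $L_\lambda$, and hence so does $C_\lambda(T_0)$. As $|G|\leq2^\lambda$, this means that $L_\lambda=W_{2^\lambda}(C_\lambda(T_0))$.

Since $(9/8)^6>2$, there is $r<6\lambda$ with $|W_{r+1}(T)|\leq\frac98|W_r(T)|$. The set $P'=W_r(T)$ satisfies $\|(\kappa-1)f_{P'}\|\leq\frac14$ for all $\kappa\in T$. By \eqref{eq:closed}, Lemma~\ref{lem:gleason} applies with $(\Sigma,Y,P,j,k)$ replaced by $(T,T_0,P',\lambda,6\lambda)$. It gives the stated inclusion.

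\medskip
Steps 2 and 3 together give $L\subseteq W_{2\lambda^2}(T)\,L_\lambda\subseteq W_{14\lambda^2}(T)$.
\end{proof}

\subsection{The case of a generating class}\label{ss:products}

In this subsection, $\gamma$ generates $G$. For a generating component $z$ and $k\in\Z_{\geq0}\cup\{\infty\}$, let
\[
P_k(z)=\{\pi(y)\mid y\in\Comp(\gamma)\text{ has at most $k$ entries, and }y\prec z\}.
\]
This set contains $1$, and $P_k(z)\subseteq W_k(S(z))$ for finite $k$. Suppose that $z=(a)z'$ with $a\in\gamma$ and $z'$ generating. If $y\prec z'$, then $y$, $y^{a^{-1}}$ and $(a)y$ are all detachable from $z$. Therefore
\begin{equation}\label{eq:incl}
P_k(z')\ \cup\ aP_k(z')a^{-1}\ \cup\ aP_{k-1}(z')\ \subseteq\ P_k(z)\qquad(1\leq k\leq\infty).
\end{equation}

\begin{proposition}\label{prop:half}
If $x$ is generating and has at least $6150J\lambda^2$ entries in $\gamma$, then $P_\infty(x)$ contains more than half of some coset of $[G,G]$.
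\end{proposition}

\begin{proof}
Put $R=96J\lambda$ and $\eta=1/(32R)$. Start from $(z,k)=(x,16\lambda)$. Given a factorization $z=(a)z'$ with $a\in\gamma$ and $z'$ generating, we allow the following moves:
\begin{itemize}
\item[(a)] pass to $(z',k)$ if $|P_k(z')|<(1-\eta)|P_k(z)|$;
\item[(b)] pass to $(z',k)$ if $|P_\infty(z')|<(1-\eta)|P_\infty(z)|$;
\item[(c)] pass to $(z',k-1)$ if $|P_{k-1}(z')|<\frac{15}{16}|P_k(z)|$.
\end{itemize}
The numbers $|P_k(z)|$ and $|P_\infty(z)|$ lie in $[1,2^\lambda]$ and never increase. Since $(1-\varepsilon)^{1/\varepsilon}<\frac12$ for $0<\varepsilon<1$, there are fewer than $\lambda/\eta=3072J\lambda^2$ moves of each of the types (a) and (b), and fewer than $16\lambda$ of type (c). We thus reach a pair $(z,k)$ admitting no move, where $k\geq1$ and $z$ still has at least $6J\lambda^2-16\lambda\geq4\lambda^2$ entries in $\gamma$.

By Lemma~\ref{lem:spread}, $S=S(z)$ generates $G$. Let $P=P_k(z)$ and $Q=P_\infty(z)$. As no move is possible, \eqref{eq:incl} shows that every $a\in S$ satisfies
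\[
\|a^{-1}f_Pa-f_P\|\leq2\eta,\qquad\|(a-1)f_Q\|\leq2\eta,\qquad\|(a-1)f_P\|\leq\tfrac18 .
\]
For $a\in S$ and $g\in W_R(S)$, we deduce that
\[
\|(a^g-1)f_P\|\leq\|(a-1)f_P\|+2\|g^{-1}f_Pg-f_P\|\leq\tfrac18+4R\eta=\tfrac14 .
\]
Since $P\subseteq W_{16\lambda}(S)$ and $R=6J\cdot16\lambda$, Proposition~\ref{prop:ball} shows that $L=[G,G]$ lies in $W_R(S)$. So every $g\in L$ satisfies $\|(g-1)f_Q\|\leq\frac1{16}$, that is, $|gQ\cap Q|\geq\frac{31}{32}|Q|$. Averaging over $g\in L$ gives
\[
\sum_{C\in G/L}\frac{|Q\cap C|^2}{|L|}\geq\frac{31}{32}\,|Q| .
\]
Hence $|Q\cap C|\geq\frac{31}{32}|L|$ for some coset $C$. Finally, $Q\subseteq P_\infty(x)$.
\end{proof}

\begin{proposition}\label{prop:connected}
If $x$ is generating and has at least $12400J\lambda^2$ entries in $\gamma$, then $S(x)=\gamma$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:spread}, and move a short generating subsequence of the cofactor to the right. This gives $x=ywd$, where $y$ and $d$ are generating and have at most $\lambda$ entries each. Move one entry of $w$ lying in $\gamma$ to the far left, leaving $y$ unchanged, and cut the rest of $w$ in two. We obtain $x=(b)x_1x_2$, where $b\in\gamma$ and both $x_1$ and $x_2$ satisfy the hypotheses of Proposition~\ref{prop:half}. By the pigeonhole principle, $P_\infty(x_1)P_\infty(x_2)$ contains a full coset of $[G,G]$.

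If $x_i=y_iz_i$ with $z_i$ generating, then
\[
x=y_1y_2\,\big(b^{\pi(y_1)\pi(y_2)}\big)\,z_1^{\pi(y_2)}z_2 .
\]
So $S(x)$ contains $b^g$ for all $g$ in a coset of $[G,G]$. Since $G=\gen b[G,G]$, these elements exhaust $\gamma$.
\end{proof}

\subsection{Proof of the factorization theorem}\label{ss:descent}

\begin{proof}[Proof of Theorem~\ref{thm:fact}]
We show by induction on $i\leq\lambda$ that if $|G|\leq2^i$, and if a generating component $x$ has at least $12400J\lambda^2+i\lambda$ entries in a class $\gamma$, then $(a)\prec x$ for every $a\in\gamma$. This threshold is at most $m$, so the theorem follows by detaching the entries of $y$ one after another.

Let $N=\gen\gamma$. If $N=G$, which includes the case $i=0$, apply Proposition~\ref{prop:connected}. Otherwise $|N|\leq2^{i-1}$. By Lemma~\ref{lem:spread}, $x=zy$, where $z$ is generating and $y$ has at most $\lambda$ entries and group $N$. Write $z=dw$, where $w$ collects the entries lying in $\gamma$. Then $d$ generates $G$ modulo $N$. By Lemma~\ref{lem:push}, we may assume that all entries of $w$ are in the $N$-class of $a$.

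Now $wy$ has group $N$ and at least $12400J\lambda^2+(i-1)\lambda$ entries in that conjugacy class of $N$. By induction, $wy=w'(a)$ with $\gen{w'}=N$. Hence $x=dw'(a)$, and $dw'$ is generating.
\end{proof}

\section{The stable range. Part 2: cancellation}\label{s:canc}

We now turn to injectivity. The following statement is designed to cover points (i) and (ii) of Theorem~\ref{thm:stable} together.

\begin{proposition}\label{prop:cancel}
Let $\tup e$ be a tuple with at most $\lambda$ entries generating a normal subgroup $N$ of $G$, and let $a\in N$. Let $\Gamma$ be the set of $N$-classes of $a$ and of the entries of $\tup e$. For a class $\gamma$ of $G$, let $\nu(\gamma)$ be the number of members of $\Gamma$ contained in $\gamma$. Let $y_1,y_2$ be generating components with $\mu(y_1)\geq M\nu$. If $y_1(a)=y_2(a)$, then $y_1=y_2$.
\end{proposition}

We keep these hypotheses in Subsections~\ref{ss:comb} and~\ref{ss:quot}. Note that $y_1$ and $y_2$ have the same product and multidiscriminant. With $a_0=a^{\pi(y_1)^{-1}}$, we have $(a_0)y_1=(a_0)y_2$.

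\subsection{Combing a braid}\label{ss:comb}

Let $n=2m|\Gamma|$. We write tuples representing $(a_0)y_1$ as $\tup d\,\tup w$, where $\tup w$ has $n$ entries, and we let $r$ be the size of $\tup d$. Such a tuple is \emph{balanced} if:
\begin{itemize}
\item $\tup w\in N^n$, and $\tup w$ has at least $2m-1$ entries in each member of $\Gamma$;
\item $\tup d$ has at least $2m$ entries in each class $\gamma$ with $\nu(\gamma)>0$.
\end{itemize}
A \emph{short move} is either a braid on the first $r+1$ strands, or a generator $\sigma_i^{\pm1}$ with $i>r$.

\begin{lemma}\label{lem:comb}
There are tuples $\tup y_1,\tup y_2$ representing $y_1,y_2$ such that $(a_0)\tup y_1$ and $(a_0)\tup y_2$ are joined by a sequence of short moves in which all tuples are balanced.
\end{lemma}

\begin{proof}
Choose any representatives, and a braid $\beta$ taking $(a_0)\tup y_1$ to $(a_0)\tup y_2$. Each strand carries a fixed class of $G$. For each class $\gamma$, select $2m\nu(\gamma)$ strands carrying $\gamma$ which neither start nor end in the first position. Composing $\beta$ at both ends with braids not involving the first position, we may assume that the selected strands occupy the last $n$ positions at both ends, in the same order.

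Next, apply Lemma~\ref{lem:push} to $\tup y_1$ and to $\tup y_2$. We may then assume that each selected strand carries the same $N$-class at both ends, and that each member of $\Gamma$ is carried by $2m$ of them. Since $M=4m$, both ends are balanced.

For $i<l$, let $A_{il}=\sigma_{l-1}\cdots\sigma_{i+1}\sigma_i^2\sigma_{i+1}^{-1}\cdots\sigma_{l-1}^{-1}$. The permutation of $\beta$ fixes the last $n$ positions, so Artin's combing of pure braids \cite{Art} gives
\[
\beta=\beta_{r+n}\cdots\beta_{r+1}\beta_0,\qquad\beta_0\in\B_r,\quad\beta_l\in\gen{A_{1l},\dots,A_{l-1,l}}.
\]
For $l>r$ the $l$-th entry lies in $N$, and $A_{il}^{\pm1}$ changes the other entries only by conjugating them by conjugates of that entry and their inverses. It thus preserves the $N$-classes in all positions other than $l$. So the $N$-class in position $l$ can change only during $\beta_l$, and it is the same before and after $\beta_l$. If we apply $\beta_0$ and then the generators $A_{il}^{\pm1}$ one at a time, at most one selected strand is ever outside its original $N$-class. All tuples met in this way are balanced.

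If $i>r$, then $A_{il}$ is a braid on the last $n$ strands. If $i\leq r<l$, then $A_{il}$ is the conjugate of $A_{i,r+1}\in\B_{r+1}$ by such a braid. Braids on the last $n$ strands preserve balancedness, so each step splits into short moves between balanced tuples.
\end{proof}

\subsection{Dividing by an entry}\label{ss:quot}

Let $\tup d\,\tup w$ be balanced and let $I\subseteq\{1,\dots,n\}$. Moving the subsequence $\tup w_I$ indexed by $I$ to the left gives $w=w_I\,w^I$. Explicitly, $\tup w^I$ lists, for $l\notin I$, the conjugate of $w_l$ by the ordered product of the $w_i$ with $i\in I$ and $i>l$.

Call $I$ \emph{admissible} if $|I|\leq2\lambda$ and $dw_I$ is generating. In that case Theorem~\ref{thm:fact} gives $dw_I=(a_0)q$ with $q$ generating. We call $q\,w^I$ a \emph{quotient} of the tuple $\tup d\,\tup w$.

\begin{lemma}\label{lem:quot}
A balanced tuple has exactly one quotient.
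\end{lemma}

\begin{proof}
First fix an admissible set $I$, and put $p=dw_I$ and $v=w^I$. Suppose that $p=(a_0)q$ with $q$ generating. Then $\pi(q)\pi(v)=\pi(y_1)$, so $p=q\,(a')$, where
\[
a'=a_0^{\pi(q)}=a^{\pi(v)^{-1}}.
\]
The element $a'$ is independent of $q$ and lies in the $N$-class of $a$. The component $ev$ has group $N$, and $v$ has at least $2m-1-2\lambda\geq m+1$ entries in each member of $\Gamma$. Theorem~\ref{thm:fact}, applied in $N$, gives
\[
e\,v=e\,(a')\,v'
\]
for some $v'$, which we choose independently of $q$. On the other hand, $q$ has at least $2m-1\geq m+\lambda$ entries in each class occurring in $e$. So Theorem~\ref{thm:fact}, applied in $G$, gives $q=ze$ for some $z$. Then
\[
qv=z\,e\,v=z\,e\,(a')\,v'=q\,(a')\,v'=p\,v'.
\]
Thus $qv$ does not depend on $q$.

Now let $I\subseteq I'$ be admissible, and let $\tup u$ be the subsequence of $\tup w^I$ indexed by $I'\setminus I$. The explicit description of $\tup w^I$ gives $w_{I'}=w_Iu$ and $w^I=u\,w^{I'}$. If $dw_I=(a_0)q$, then $dw_{I'}=(a_0)qu$. So $I$ and $I'$ give the same quotient $q\,u\,w^{I'}$.

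Finally, admissible sets exist, every admissible set contains one of size at most $\lambda$, and the union of two such sets is admissible. Hence all admissible sets give the same quotient.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cancel}]
Consider a short move between balanced tuples. It involves either the first position of $\tup w$ or two adjacent positions of $\tup w$. As $\lambda+2\leq2\lambda$, there is an admissible set $I$ containing these positions. The move changes neither the component $dw_I$ nor the tuple $\tup w^I$, so it preserves the quotient.

By Lemma~\ref{lem:comb}, the tuples $(a_0)\tup y_1$ and $(a_0)\tup y_2$ therefore have the same quotient. Write $\tup y_i=\tup d'\tup w$, and choose $I$ of size at most $\lambda$ such that $d'w_I$ is generating. Taking $q=d'w_I$ shows that the quotient of $(a_0)\tup y_i$ is $y_i$. Hence $y_1=y_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}(i) and (ii)]
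Surjectivity follows from Theorem~\ref{thm:fact}. For injectivity, we apply Proposition~\ref{prop:cancel}. In case (i), take for $\tup e$ a tuple of at most $\lambda$ elements of $\gamma$ which starts with $a$ and generates $\gen\gamma$. Then $\nu\leq\lambda\mathbf 1_\gamma$. In case (ii), take at most $\lambda$ elements of abundant classes which generate $G$. Then $N=G$, so $\nu$ is at most $1$ on abundant classes and vanishes elsewhere.
\end{proof}

\subsection{The lifting invariant}\label{ss:lifting}

Let $c$ be a union of conjugacy classes which generates $G$, and let $D^*$ be the set of these classes. Let $U(G,c)$ be the group completion of $\Comp(c)$. The \emph{lifting invariant} is the natural map $\Comp(c)\to U(G,c)$, and both $\pi$ and $\mu$ factor through it.

Fix a Schur cover $\hat G\to G$, with kernel $H_2(G,\Z)$. Let $Q_c$ be the subgroup of this kernel generated by the commutators of lifts of $g$ and $h$, where $g\in c$ and $h$ is any element of $G$ commuting with $g$. (We do not require $h\in c$, unlike the wording in \cite{Seg}.) Put $H_2(G,c)=H_2(G,\Z)/Q_c$. By \cite[Theorem~2.5]{Wood}, there is an isomorphism
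\begin{equation}\label{eq:wood}
U(G,c)\simeq(\hat G/Q_c)\times_{G^\ab}\Z^{D^*}
\end{equation}
compatible with $\pi$ and $\mu$. So the set $U(G,c)_\psi$ of elements of multidiscriminant $\psi\in\Z^{D^*}$ has $|[G,G]|\,|H_2(G,c)|$ elements. Exactly $|H_2(G,c)|$ of them lie above each $g\in G$ having the right image in $G^\ab$.

The proof below uses localization at a central element, as in \cite{EVW2,Wood}.

\begin{proof}[Proof of Theorem~\ref{thm:stable}(iii)]
Let $c_0\subseteq c$ be the union of the abundant classes. The component $z=\prod_{b\in c_0}(b)^{\ord(b)}$ is central and generating. Let $\mathcal C=\Comp(c)[z^{-1}]$. The set $\mathcal C_\psi$ of its elements of multidiscriminant $\psi$ is the direct limit of the sets $F_{\psi+i\mu(z)}$ under multiplication by $z$. By point (ii), $F_\psi\to\mathcal C_\psi$ is bijective. It remains to show that $\mathcal C_\psi\to U(G,c)_\psi$ is bijective.

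The elements $(b)$ with $b\in c_0$ are invertible in $\mathcal C$, so $U_0=U(G,c_0)$ maps to $\mathcal C$. For $u\in U_0$ and $g\in c$, we have $u^{-1}(g)u=(g^{\pi(u)})$. For each class $\gamma\subseteq c\setminus c_0$, choose $t_\gamma\in\gamma$ and $u_\gamma\in U_0$ with $\pi(u_\gamma)=t_\gamma$. The element $\zeta_\gamma=(t_\gamma)u_\gamma^{-1}$ commutes with all generators of $\mathcal C$, and
\begin{equation}\label{eq:zeta}
\big(t_\gamma^{\pi(u)}\big)=\zeta_\gamma\,u^{-1}u_\gamma u\qquad(u\in U_0).
\end{equation}
Put $\zeta=\prod_{\gamma\subseteq c\setminus c_0}\zeta_\gamma^{\psi(\gamma)}$. By \eqref{eq:zeta}, every element of $\mathcal C_\psi$ has the form $\zeta u$, where $u\in U_0$ has multidiscriminant $\psi-\mu(\zeta)$. The same holds in $U(G,c)_\psi$, which proves surjectivity.

If $\pi(u)$ commutes with $t_\gamma$, then \eqref{eq:zeta} gives $\zeta_\gamma[u_\gamma,u]=\zeta_\gamma$. Since $\psi(\gamma)\geq1$, we get $\zeta[u_\gamma,u]=\zeta$. Under the isomorphism \eqref{eq:wood} for $c_0$, these commutators generate the central subgroup $Q_c/Q_{c_0}$ of $U_0$. Thus $\zeta u$ depends only on $u$ modulo this subgroup, and
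\[
|\mathcal C_\psi|\leq\frac{|[G,G]|\,|H_2(G,c_0)|}{|Q_c/Q_{c_0}|}=|[G,G]|\,|H_2(G,c)|=|U(G,c)_\psi| .
\]
The surjection is therefore a bijection.
\end{proof}

\section{The count of components}\label{s:count}

We return to the setting of Theorem~\ref{thm:main}. For $\psi:D^*\to\Z_{\geq0}$, let $\rho_\AC(\psi)=|F_\psi|$, and let $\rho_\PC(\psi)$ be the number of elements of $F_\psi$ of product one. Then
\[
h_X(n)=\sum_{\psi\in\mathcal L_n}\rho_X(\psi),\qquad\text{where }\ \mathcal L_n=\Big\{\psi\ \Big|\ \sum_{\gamma\subseteq\delta}\psi(\gamma)=n\xi(\delta)\text{ for all }\delta\in D\Big\}
\]
is the set of ``likely maps'' of \cite{Seg}.

\subsection{Exact quasi-polynomiality}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $o=1$ if $X=\AC$, and $o=\exp(G)$ if $X=\PC$. Applying Theorem~\ref{thm:stable}(i) $o$ times with the same entry gives
\begin{equation}\label{eq:periodic}
\rho_X(\psi+o\mathbf 1_\gamma)=\rho_X(\psi)\qquad\text{whenever }\psi(\gamma)\geq\lambda M.
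\end{equation}
So $\rho_X$ is a finite linear combination of indicator functions of products $\prod_{\gamma\in D^*}I_\gamma$. Here each $I_\gamma$ is either a point $\{i\}$ with $i<\lambda M$, or a progression $i+o\Z_{\geq0}$ with $\lambda M\leq i<\lambda M+o$. In both cases, $\sum_{i\in I_\gamma}t^i$ is a rational function of degree less than $\lambda M$ whose poles are $o$-th roots of unity. Such a product meets $\mathcal L_n$ in
\[
\prod_{\delta\in D}\,[t^{n\xi(\delta)}]\prod_{\gamma\subseteq\delta}\ \sum_{i\in I_\gamma}t^i
\]
points. The rational function attached to $\delta$ has degree less than $\lambda Ms_\delta$. By partial fractions, its coefficients of index at least $\lambda Ms_\delta$ are given by a quasi-polynomial of period dividing $o$.
\end{proof}

\subsection{The top coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $n\geq1$ and $\psi\in\mathcal L_n$, and let $E$ be the set of classes on which $\psi>0$. This is a support. If it is not generating, put $\rho^\circ_X(\psi)=0$. Otherwise, put
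\[
\rho^\circ_\AC(\psi)=|[G,G]|\,|H_2(G,c_E)|,\qquad\rho^\circ_\PC(\psi)=\frac{|H_2(G,c_E)|}{|G^\ab|}\sum_\chi\prod_{\gamma\in E}\chi(\gamma)^{\psi(\gamma)}.
\]
Grouping the maps $\psi$ according to $E$ shows that $h_X^\circ(n)=\sum_{\psi\in\mathcal L_n}\rho^\circ_X(\psi)$. By Theorem~\ref{thm:stable}(iii) and orthogonality of characters, $\rho_X(\psi)=\rho_X^\circ(\psi)$ whenever the set $E'$ of abundant classes of $\psi$ generates $G$.

Assume that $n\xi(\delta)\geq Ms_\delta$ for all $\delta$. Then each $\delta$ contains an abundant class, so $E'$ is a support. If all supports are generating, we are done. Otherwise, a given non-generating support $E'$ arises from $O(n^{|E'|-|D|})$ maps $\psi\in\mathcal L_n$, because the values of $\psi$ outside $E'$ are bounded. The function $\rho_X^\circ$ is bounded, and so is $\rho_X$ by \eqref{eq:periodic}. This gives the error term. As $D^*$ is generating, $\Omega'\leq\Omega-1$.
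\end{proof}

\subsection{The leading coefficient for the projective line}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
The product of a tuple with multidiscriminant in $\mathcal L_n$ has image $\omega^n$ in $G^\ab/\Delta$. So $h_\PC(n)=0$ unless $k_\xi\mid n$.

Suppose that $k_\xi\mid n$. By point (ii), it suffices to estimate $h^\circ_\PC(n)$. The supports $E\neq D^*$ contribute $O(n^{\Omega-1})$, so we consider $E=D^*$. If $\chi$ is not constant on some $\delta$, then all poles of the rational function attached to $\delta$ have order less than $s_\delta$. Such a character also contributes $O(n^{\Omega-1})$. The other characters are the $|G^\ab|/|\Delta|$ characters of $G^\ab/\Delta$. Each of them contributes
\[
\frac{|H_2(G,c)|}{|G^\ab|}\,\chi(\omega)^n\prod_{\delta\in D}\binom{n\xi(\delta)-1}{s_\delta-1},
\]
where $\chi(\omega)^n=1$. Summing over them and taking the leading terms of the binomial coefficients gives the result.
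\end{proof}

\begin{thebibliography}{LWZB24}

\bibitem[Art47]{Art} E.~Artin, \emph{Theory of braids}, Ann. of Math. 48 (1947), 101--126.

\bibitem[BGT12]{BGT} E.~Breuillard, B.~Green and T.~Tao, \emph{The structure of approximate groups}, Publ. Math. IH\'ES 116 (2012), 115--221.

\bibitem[BK14]{BK} F.~A.~Bogomolov and Vik.~S.~Kulikov, \emph{The ambiguity index of an equipped finite group}, arXiv:1404.5763.

\bibitem[BM23]{BM} A.~Bianchi and J.~Miller, \emph{Polynomial stability of the homology of Hurwitz spaces}, arXiv:2303.11194.

\bibitem[DS23]{DS} A.~Davis and T.~M.~Schlank, \emph{The Hilbert polynomial of quandles and colorings of random links}, preprint, 2023.

\bibitem[EVW12]{EVW2} J.~S.~Ellenberg, A.~Venkatesh and C.~Westerland, \emph{Homological stability for Hurwitz spaces and the Cohen--Lenstra conjecture over function fields, II}, arXiv:1212.0923 (withdrawn; see \cite{Wood} for the results on components).

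\bibitem[EVW16]{EVW} J.~S.~Ellenberg, A.~Venkatesh and C.~Westerland, \emph{Homological stability for Hurwitz spaces and the Cohen--Lenstra conjecture over function fields}, Ann. of Math. 183 (2016), 729--786.

\bibitem[FV91]{FV} M.~D.~Fried and H.~V\"olklein, \emph{The inverse Galois problem and rational points on moduli spaces}, Math. Ann. 290 (1991), 771--800.

\bibitem[Gle52]{Gle} A.~M.~Gleason, \emph{Groups without small subgroups}, Ann. of Math. 56 (1952), 193--212.

\bibitem[Kul11]{Kul} Vik.~S.~Kulikov, \emph{Factorizations in finite groups}, arXiv:1105.1939.

\bibitem[LL25a]{LLa} A.~Landesman and I.~Levy, \emph{Homological stability for Hurwitz spaces and applications}, arXiv:2503.03861.

\bibitem[LL25b]{LLb} A.~Landesman and I.~Levy, \emph{The stable homology of Hurwitz modules and applications}, arXiv:2510.02068.

\bibitem[LWZB24]{LWZB} Y.~Liu, M.~M.~Wood and D.~Zureick-Brown, \emph{A predicted distribution for Galois groups of maximal unramified extensions}, Invent. Math. 237 (2024), 49--116.

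\bibitem[Ma26]{Ma} Z.~Y.~Ma, \emph{Optimal homological stability: bounding secondary terms of Cohen--Lenstra moments and $S_d$-fields over $\mathbb F_q[t]$}, arXiv:2611.23721.

\bibitem[Seg24]{Seg} B.~Seguin, \emph{Counting components of Hurwitz spaces}, arXiv:2409.18246.

\bibitem[Woo21]{Wood} M.~M.~Wood, \emph{An algebraic lifting invariant of Ellenberg, Venkatesh, and Westerland}, Res. Math. Sci. 8 (2021), article 21.

\end{thebibliography}
\end{document}
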